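# A Short Proof of Threshold Optimality for Age Scheduling over Hybrid Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends status updates over either a fast Gilbert–Elliott channel or a slow reliable channel, and seeks to minimize the time-average age of information. Pan, Bedewy, Sun, and Shroff proved that a threshold policy is optimal, with threshold directions determined by four regions of the channel parameters. We give a short, self-contained proof of their theorem. It rests on the observation that a slow transmission started at age zero would be equivalent to idling. This supplies a boundary condition for the difference between the two action values, and a first-crossing argument then covers the states where super-modularity fails. The conclusion is slightly stronger than the original: every non-increasing rule in the theorem can be taken to be "always use the fast channel."

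**Index Terms.** Age of information, hybrid channels, Markov decision processes, threshold policies.

## 1 Introduction

The age of information is the time elapsed since the generation of the newest update that a receiver holds [1], [2]. A transmitter with both a mmWave link and a sub-6GHz link can lower the age in two ways. The first link delivers quickly but suffers bursts of outage, while the second always delivers but takes several slots.

Pan, Bedewy, Sun, and Shroff [3] modeled this choice as a Markov decision process (MDP). Their main theorem [3, Theorem 1] states that, for each state of the fast channel, an optimal choice of channel is monotone in the age. The difficulty is that the action value function need not be super-modular or sub-modular after an ON slot. Their proof uses twelve lemmas and a discounted version of the theorem, with its own four parameter regions and further cases for the sign of the channel correlation.

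This paper makes the following contributions.

- We prove the theorem for all channel parameters from three lemmas. The first is a routine construction of a solution to the average-cost optimality equation. The other two take a few lines each. No outside result on MDPs is invoked.
- We show that the fast channel is optimal at every age whenever the theorem asserts a non-increasing rule. In region $\mathbf B_1$, and after an OFF slot in region $\mathbf B_4$, this was obtained in [3] by additional arguments. In region $\mathbf B_2$ it sharpens [3].

## 2 Related Works

Threshold policies for two channels with equal delays and different prices were obtained in [4]. Two transmission modes with different delays and independent errors were treated in [5], by analyzing a discounted problem and passing to the limit. Given multi-threshold rules for selecting among heterogeneous servers are evaluated in [6]. The channel model of [3] was recently applied to remote estimation in [7], again through a discounted problem with four parameter regions. We are not aware of a proof of the theorem studied here other than that of [3].

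Several of our ingredients come from [3], whose lemma numbers we quote from the arXiv version. The value of using the slow channel is affine in the age (their Lemma 8). The age increments of the value function obey a one-step recursion (the proof of their Lemma 9). The decisions after ON and OFF slots can be compared through a common decomposition (their Lemmas 18 and 19). We reprove the forms of these facts that we need. The vanishing-discount and verification arguments in Appendix A are standard; see [8].

What we add is the boundary condition at age zero and the first-crossing argument based on it (Lemmas 2(b) and 3 below). They remove the multi-step expansions of the Bellman equation and the case analysis in [3]. Working directly with the average-cost equation also removes the discounted regions.

## 3 System Model and Problem Formulation

### 3.1 System Models

We use the model of [3]. Time is slotted, and a fresh packet is available in every slot.

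Channel 1 takes one slot and succeeds exactly when it is ON. Its state, $0$ for OFF and $1$ for ON, is a Markov chain with transition probabilities

$$P_{00}=p,\quad P_{01}=1-p,\quad P_{10}=1-q,\quad P_{11}=q,\qquad 0<p,q<1 .$$

The scheduler knows the state of Channel 1 in the previous slot. If that state is $l$, a transmission fails with probability $f_l=P_{l0}$. Thus $f_0=p$ and $f_1=1-q$.

Channel 2 always succeeds and takes $d\ge2$ slots. Nothing else can be sent while it is busy.

### 3.2 Problem Formulations

The MDP has the following components.

- **State.** The state is $\mathbf s=(\delta,l,k)$. Here $\delta\ge1$ is the age, $l$ is the previous state of Channel 1, and $k\in\{0,\dots,d-1\}$ is the remaining transmission time on Channel 2.
- **Action.** If $k=0$, the action is $u\in\{1,2,\mathit{none}\}$. If $k\ge1$, it is $\mathit{none}$.
- **Cost.** Each slot costs the current age.
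- **Transitions.** The new channel state is $j$ with probability $P_{lj}$, and the next state is given in the table below. We write $P_{\mathbf{ss}'}(u)$ for the resulting transition probabilities.

| Current $k$ | Action | Next state |
|---|---|---|
| $0$ | $1$ | $(\delta+1,0,0)$ if $j=0$, and $(1,1,0)$ if $j=1$ |
| $0$ | $2$ | $(\delta+1,j,d-1)$ |
| $0$ | *none* | $(\delta+1,j,0)$ |
| $\ge2$ | *none* | $(\delta+1,j,k-1)$ |
| $1$ | *none* | $(d,j,0)$ |

Let $\Delta(t)$ be the age in slot $t$. Let $\Pi$ be the set of all causal policies, which may randomize and depend on the history. The problem is

$$\bar\Delta_{\rm opt}=\inf_{\pi\in\Pi}\ \limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E_\pi[\Delta(t)].\tag{1}$$

## 4 Main Results

### 4.1 Optimality of Threshold-type Policies

**Definition 1** (from [3]). Let

$$F=\frac1{1-p}-d,\qquad G=1-dq,\qquad H=\frac{1-q}{1-p}+1-d .$$

The parameters $(p,q,d)$ are partitioned into the regions

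$$\mathbf B_1=\{F\le0,\ H\le0\},\qquad \mathbf B_2=\{F>0,\ G\le0\},$$

$$\mathbf B_3=\{F>0,\ G>0\},\qquad \mathbf B_4=\{F\le0,\ H>0\}.$$

For a stationary policy $\mu$, the rule $\mu(\cdot,l,0)$ is *non-decreasing* if there is an integer $\lambda\ge1$ such that it selects Channel 1 for $\delta<\lambda$ and Channel 2 for $\delta\ge\lambda$. It is *non-increasing* if the same holds with the channels interchanged. The rule that always selects Channel 1 is non-increasing, with $\lambda=1$.

**Theorem 1.** *There is a stationary deterministic policy $\mu^*$ that solves (1) from every initial state, never idles when $k=0$, and has the following form.*

| | Region | $\mu^*(\cdot,0,0)$ | $\mu^*(\cdot,1,0)$ |
|---|---|---|---|
| (a) | $\mathbf B_1$ | always Channel 1 | always Channel 1 |
| (b) | $\mathbf B_2$ | non-decreasing | always Channel 1 |
| (c) | $\mathbf B_3$ | non-decreasing | non-decreasing |
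| (d) | $\mathbf B_4$ | always Channel 1 | non-decreasing |

*Proof.* See Section 6.2. ∎

Replacing "always Channel 1" by the weaker "non-increasing" gives exactly [3, Theorem 1].

Part (a) is also the optimal policy of [3, Theorem 2]. Part (b) shows that, of the four candidate families in [3, Theorem 3], the two that use Channel 2 after an ON slot are never needed. The numerical computation of the remaining thresholds is a separate question, treated in [3], and we do not revisit it.

### 4.2 Insights Behind the Regions

The four regions express a single test. Let $m=\min\{d,1/(1-p)\}$. Suppose the scheduler tries Channel 1 once and, if that fails, commits to the channel with the smaller mean delivery time. The mean time to the next delivery is then $1+f_lm$.

The number $1+f_0m-d$ has the sign of $F$. The number $1+f_1m-d$ equals $H$ when $F\le0$ and $G$ when $F>0$. Hence Theorem 1 says that Channel 1 is used at every age if $1+f_lm\le d$, and that otherwise Channel 2 is used from some finite age onward.

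## 5 Conclusion

The threshold structure of age-optimal scheduling over hybrid channels follows from two facts. Channel 1 is at least as good as Channel 2 at a fictitious age zero, and the difference between their values changes with the age according to a one-step identity. These facts also show that an optimal policy never needs to switch from the slow channel to the fast one as the age increases.

## 6 Appendices: Proofs of Main Results

### 6.1 Preliminaries

An *increment* of a function is its change when $\delta$ increases by one and the other arguments stay fixed.

**Lemma 1.** *There are constants $g$ and $L$, and a function $h$ with increments in $[0,L]$, such that*

$$h(\mathbf s)=\min_u Q(\mathbf s,u),\qquad Q(\mathbf s,u)=\delta-g+\sum_{\mathbf s'}P_{\mathbf{ss}'}(u)\,h(\mathbf s').\tag{2}$$

*Every stationary policy that attains the minimum in (2) solves (1) from every initial state.*

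*Proof.* See Appendix A. ∎

When $k=0$, action $1$ is at least as good as idling, because $h(1,1,0)\le h(\delta+1,1,0)$. So the minimum in (2) is attained by action $1$ or $2$. Idling remains useful as a comparison, as the next lemma shows.

In a state $(d-k,l,k)$ with $k\ge1$, the packet in transit is exactly as old as the information at the receiver. Its delivery will change nothing, so waiting for it amounts to idling.

**Lemma 2.** *For $1\le k\le d-1$ and $l\in\{0,1\}$:*

*(a) every increment of $h(\cdot,l,k)$ equals $k$;*

*(b) $h(d-k,l,k)\ge h(d-k,l,0)$.*

*Proof.* By (2),

$$h(\delta,l,k)=\delta-g+\begin{cases}\sum_jP_{lj}\,h(d,j,0),&k=1,\\[2pt] \sum_jP_{lj}\,h(\delta+1,j,k-1),&k\ge2.\end{cases}$$

Part (a) follows by induction on $k$. For (b), put $\delta=d-k$. Then

$$h(\delta,l,k)\ \ge\ \delta-g+\sum_jP_{lj}\,h(\delta+1,j,0)\ =\ Q\big((\delta,l,0),\mathit{none}\big)\ \ge\ h(\delta,l,0).$$

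The first step is an equality for $k=1$, and follows from (b) at $k-1$ for $k\ge2$. ∎

### 6.2 Proof of Theorem 1

For $\delta\ge1$, write $Q_u(\delta,l)=Q((\delta,l,0),u)$ and $\sigma(\delta)=h(\delta+1,0,0)-h(\delta,0,0)$. By (2) and Lemma 2(a),

$$Q_1(\delta+1,0)-Q_1(\delta,0)=1+p\,\sigma(\delta+1),\qquad Q_2(\delta+1,0)-Q_2(\delta,0)=d.\tag{3}$$

For every $\delta\ge0$, **including $\delta=0$**, define

$$\begin{aligned}X(\delta)&=h(\delta+1,0,0)-h(\delta+1,0,d-1),\\ Y(\delta)&=h(1,1,0)-h(\delta+1,1,d-1),\\ D_l(\delta)&=f_lX(\delta)+(1-f_l)Y(\delta).\end{aligned}$$

These expressions evaluate $h$ only at states of the MDP. For $\delta\ge1$, the transition table gives $D_l(\delta)=Q_1(\delta,l)-Q_2(\delta,l)$. By Lemma 1, the following policy is therefore optimal:

$$\mu^*(\delta,l,0)=\begin{cases}1,&D_l(\delta)\le0,\\ 2,&D_l(\delta)>0.\end{cases}$$

Lemma 2(b) with $k=d-1$ gives $X(0)\le0$ and $Y(0)\le0$. Together with Lemma 2(a), this yields

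$$D_l(0)\le0,\qquad Y(\delta)\le0\quad(\delta\ge0),\tag{4}$$

$$D_l(\delta)-D_l(\delta-1)=1+f_l\,\sigma(\delta)-d\quad(\delta\ge1).\tag{5}$$

**Lemma 3.** *If $f_l\le p$ and $1+f_ld\le d$, then $D_l(\delta)\le0$ for all $\delta\ge0$.*

*Proof.* Suppose not, and let $\delta$ be the least integer with $D_l(\delta)>0$. By (4), $\delta\ge1$ and $X(\delta)>0\ge Y(\delta)$. Hence

$$D_0(\delta)=D_l(\delta)+(p-f_l)\big(X(\delta)-Y(\delta)\big)>0 .$$

So Channel 2 is optimal at $(\delta,0,0)$, and (3) gives

$$\sigma(\delta)\le Q_2(\delta+1,0)-Q_2(\delta,0)=d.$$

Now (5) gives $D_l(\delta)\le D_l(\delta-1)+1+f_ld-d\le0$, a contradiction. ∎

If the increments of $D_l$ are bounded below by a positive constant, then $\mu^*(\cdot,l,0)$ is non-decreasing with a finite threshold. We use this fact and Lemma 3 in two cases.

**Case $F\le0$, that is, $1+pd\le d$.** Lemma 3 with $l=0$ shows that $\mu^*(\cdot,0,0)\equiv1$. By (3), $\sigma(\delta)=1+p\,\sigma(\delta+1)$ for all $\delta\ge1$. Since $\sigma$ is bounded, iterating gives $\sigma\equiv1/(1-p)$. Then (5) becomes

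$$D_1(\delta)=D_1(0)+H\delta .$$

If $H\le0$, then $\mu^*(\cdot,1,0)\equiv1$ by (4). If $H>0$, then $\mu^*(\cdot,1,0)$ is non-decreasing. This proves (a) and (d).

**Case $F>0$, that is, $1+pd>d$.** Let $a=\inf_\delta\sigma(\delta)\in[0,L]$. An increment of $\min\{Q_1,Q_2\}$ is at least the smaller of the two corresponding increments, so (3) gives

$$a\ge\min\{1+pa,\ d\}.$$

Thus either $a\ge1/(1-p)>d$ or $a\ge d$. In both cases $\sigma\ge d$.

By (5), the increments of $D_0$ are at least $1+pd-d>0$, so $\mu^*(\cdot,0,0)$ is non-decreasing. Likewise, the increments of $D_1$ are at least $1+(1-q)d-d=G$. If $G>0$, then $\mu^*(\cdot,1,0)$ is non-decreasing, which proves (c).

If $G\le0$, then $1+f_1d\le d<1+pd$, and in particular $f_1<p$. Lemma 3 with $l=1$ gives $\mu^*(\cdot,1,0)\equiv1$, which proves (b). ∎

## Appendix A: Proof of Lemma 1

Let $\varepsilon=\min\{p,1-p,q,1-q\}$ and $L=d/\varepsilon$.

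**Discounted equation.** Fix $\alpha\in[1/2,1)$. Set $V_0=0$ and

$$V_{n+1}(\mathbf s)=\delta+\alpha\min_u\sum_{\mathbf s'}P_{\mathbf{ss}'}(u)\,V_n(\mathbf s').$$

We claim that the increments of $V_n$ lie in $[0,k]$ when $k\ge1$ and in $[0,L]$ when $k=0$. Assume this for $n$. For $k\ge1$, the transition table gives the claim for $n+1$ directly. For $k=0$, idling can be dropped from the minimum because $V_n(1,1,0)\le V_n(\delta+1,1,0)$. The value of action $1$ has increments in $[1,\,1+(1-\varepsilon)L]$, and the value of action $2$ has increments in $[1,d]$. Both intervals lie in $[0,L]$, so the minimum has increments in $[0,L]$. This proves the claim.

The sequence $V_n(\mathbf s)$ is non-decreasing in $n$. It is bounded by $\sum_{t\ge0}\alpha^t(\delta+d+t)$, because the age after $t$ slots is at most $\delta+d+t$. Its limit $V$ is a fixed point of the recursion and obeys the same increment bounds.

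**Vanishing discount.** Put $x_l=V(1,l,0)\ge0$, and choose $l$ so that $x_l=\max\{x_0,x_1\}$. Taking the action *none* at $(1,l,0)$ gives

$$x_l\le1+\alpha\sum_jP_{lj}(x_j+L)\le1+L+\alpha\big(x_l-\varepsilon|x_0-x_1|\big).$$

Therefore

$$(1-\alpha)\max\{x_0,x_1\}+\alpha\varepsilon|x_0-x_1|\le1+L.\tag{6}$$

Define $g_\alpha=(1-\alpha)x_1$ and $h_\alpha=V-x_1$. They satisfy

$$h_\alpha(\mathbf s)=\delta-g_\alpha+\alpha\min_u\sum_{\mathbf s'}P_{\mathbf{ss}'}(u)\,h_\alpha(\mathbf s').\tag{7}$$

By (6) and the increment bound, $g_\alpha$ and each $h_\alpha(\delta,l,0)$ are bounded uniformly in $\alpha$. By (7) and induction on $k$, so is each $h_\alpha(\delta,l,k)$. A diagonal argument gives a sequence $\alpha\uparrow1$ along which $g_\alpha\to g$ and $h_\alpha\to h$ pointwise. The sums in (7) are finite, so the limit satisfies (2). Its increments lie in $[0,L]$.

**Verification.** The increment bound gives a constant $C$ with $-C\le h(\mathbf s)\le C+L\delta$ for all $\mathbf s$. Under any policy, (2) implies

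$$\mathbb E[\Delta(t)]\ge g+\mathbb E[h(\mathbf s(t))]-\mathbb E[h(\mathbf s(t+1))].$$

All terms are finite, since $\Delta(t)\le\Delta(0)+d+t$. Summing over $t$,

$$\frac1T\sum_{t=1}^T\mathbb E[\Delta(t)]\ \ge\ g+\frac{\mathbb E[h(\mathbf s(1))]-\mathbb E[h(\mathbf s(T+1))]}{T}.\tag{8}$$

A policy that attains the minimum in (2) gives equality in (8). Since $h\ge-C$, its average age is at most $g$.

Now take any policy with finite average age. Then $\liminf_T\mathbb E[\Delta(T+1)]/T=0$, since otherwise $\mathbb E[\Delta(t)]$ would grow at least linearly and the average would be infinite. Along a subsequence attaining this limit, (8) and $h\le C+L\delta$ show that the average age is at least $g$.

Hence $\bar\Delta_{\rm opt}=g$, and every minimizing stationary policy attains it. ∎
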